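\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Associative Products in Complex Cobordism\\ via a Quadratic Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5em}

\begin{abstract}
We give a short proof of the three theorems of Botvinnik, Buchstaber,
Novikov and Yuzvinsky on associative products built from divided
difference operators. The deformed product and the twisted Leibniz rule
turn out to be the two coordinates of multiplication in a quadratic
extension of the ring. This yields a single associator formula for two
of the theorems, and no triple product has to be multiplied out to
obtain it. The necessity statements rest on the fact that the
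associated endomorphism is the identity modulo the element by which one
divides. We also show that the differential condition in the second
theorem characterizes involutions, and we deduce an associativity
criterion in complex cobordism.
\end{abstract}

\tableofcontents

\section{Introduction. Product structures and a quadratic extension}

Let $U^*(X)$ be the complex cobordism ring of a finite $CW$-complex
$X$. Its coefficient ring $\Lambda=U^*(pt)$ is a polynomial ring over
$\mathbb Z$ with one generator in each negative even degree. Besides
the usual product, $U^*(X)$ carries many other bilinear operations
which are natural and compatible with suspension. Botvinnik,
Buchstaber, Novikov and Yuzvinsky \cite{BBNY} asked which of them are
associative. Their main results, Theorems 1--3 of \cite{BBNY}, concern
the following algebraic case of this question.
\vspace{2mm}

\noindent
{\bf Problem.} Find conditions for the associativity of the products
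$$
\mu_1(x,y)=\pi_1x\,\pi_2y,\qquad
\mu_2(x,y)=xy+\beta\,\partial x\,\partial y,\qquad
\mu_3(x,y)=\Pi(\Pi x\,\Pi y)
$$
on an integral domain $R$.
\vspace{2mm}

Here $\partial$ is a divided difference operator with respect to an
element $\alpha$, the $\pi_i$ are endomorphisms of the form
$\pi=1-\alpha\partial$, and $\Pi$ is an additive projector. Precise
definitions are in Section~2. The conditions found in \cite{BBNY} are
necessary and sufficient for $\mu_1$ and $\mu_2$, and sufficient for
$\mu_3$.

In \cite{BBNY} the products $\mu_2$ and $\mu_3$ are handled separately,
each by multiplying out a triple product. For $\mu_2$ a further
expansion is needed to factor the result. The necessity statements
depend on a description of the kernel of $\pi$, obtained by induction
on the powers of $\partial$. We know of no other proof of Theorems 1
and 2. We replace the expansions and the induction by two observations.

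1. In the ring $A=R[t]/(t^2+\alpha t-\beta)$ one has
\begin{equation}\label{mult}
(a+tb)(a'+tb')=(aa'+\beta bb')+t\,(ba'+ab'-\alpha bb').
\end{equation}
The first bracket has the shape of $\mu_2$ and $\mu_3$, and the second
is the Leibniz rule for a divided difference operator. Thus
$$
(x+t\,\partial x)(y+t\,\partial y)=\mu_2(x,y)+t\,\partial(xy).
$$
Associativity of $A$ now accounts for all the cancellations in both
expanded triple products (Lemma~\ref{assoc}).

2. The endomorphism $\pi$ is the identity modulo $\alpha$. So it can
kill a nonzero element only by killing $\alpha$ (Lemma~\ref{kernel}).

The ring $A$ has a history. For the Stong projector \cite{Stong}, a
multiplicative map from $c_1$-spherical bordism to such an extension of
complex cobordism goes back to Buchstaber \cite{Buch}; see also the
study of formal groups by Chernykh and Panov \cite{CP}. Our proof of
Theorem~\ref{th3} is an abstract form of that device, and we claim no
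novelty for it. The new step is to use $A$ when the map into it is
\emph{not} multiplicative. Its defect then computes the associator, and
this gives Theorem~\ref{th2}. Associativity for the Stong product and
its $SU$-bilinear relatives is also treated in \cite{CLP} and
\cite{CP}.

The statement of Lemma~\ref{kernel} comes from \cite[Lemma 8 and
Corollary 2]{BBNY}. We prove it by adapting the standard argument that
a prime ideal properly contained in a principal ideal lies in all
powers of that ideal. From \cite{BBNY} we keep the test values, namely
$1$ in Theorem~\ref{th1} and $\alpha^2,\alpha$ in Theorem~\ref{th2}.
The factors of our final formula (\ref{factor}) also appear there, in
(23) and (24).

Section~2 uses no result from the literature, and its theorems are
numbered as in \cite{BBNY}. The description of all stable products by
series of Landweber--Novikov operations, given in Section~1 of
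\cite{BBNY}, is neither needed nor reproved here.

\section{Divided differences and associative products}

We work under the standing hypotheses of \cite{BBNY}. The ring $R$ is a
commutative integral domain, operators are linear over a subring
$K\ni1$, and
\begin{equation}\label{sep}
\bigcap_{n\ge0}\alpha^nR=0\quad
\mbox{for every noninvertible $\alpha\in R$}.
\end{equation}
An expression such as $\partial x\,\pi y$ means $\partial(x)\pi(y)$.

\begin{Definition}[\cite{BBNY}]
Let $\alpha\in R$ be noninvertible. A nonzero operator
$\partial:R\to R$ is a {\it divided difference operator} for $\alpha$ if
\begin{equation}\label{def}
\partial(xy)=\partial x\,y+x\,\partial y-\alpha\,\partial x\,\partial y .
\end{equation}
It is a {\it division operator} if, in addition, $\partial(\alpha)=1$.
We put $\pi=1-\alpha\partial$.
\end{Definition}

The rule (\ref{def}) can be written in two ways:
\begin{equation}\label{leib}
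\partial(xy)=\partial x\,\pi y+x\,\partial y
=\partial x\,y+\pi x\,\partial y .
\end{equation}
The first gives $\pi(xy)=x\,\pi y-\alpha\,\partial x\,\pi y=\pi x\,\pi y$.
For $x=y=1$ it gives $\partial(1)\pi(1)=0$, and $\pi(1)\ne0$ because
$\alpha$ is not invertible. Hence $\partial(1)=0$, and $\pi$ is a ring
endomorphism with $\pi(1)=1$.

\begin{Lemma}\label{kernel}
If $\partial$ is a division operator, then $\pi(\alpha)=0$ and
$\pi^2=\pi$. Otherwise $\pi$ is injective.
\end{Lemma}

\begin{proof}
We have $\pi(\alpha)=\alpha(1-\partial(\alpha))$. For a division
operator this is zero, and so
$\pi^2x=\pi x-\pi(\alpha)\pi(\partial x)=\pi x$.

Let $\partial(\alpha)\ne1$. If $\alpha=0$, then $\pi=1$. If
$\alpha\ne0$, then $\pi(\alpha)\ne0$. By (\ref{sep}), any $x\ne0$ is
$\alpha^nv$ with $v\notin\alpha R$. Since $\pi v\equiv v$ modulo
$\alpha R$, we get $\pi x=\pi(\alpha)^n\,\pi v\ne0$.
\end{proof}

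\begin{Theorem}\label{th1}
Let $\partial_1,\partial_2$ be divided difference operators for nonzero
elements $\alpha_1,\alpha_2$, and put $\pi_i=1-\alpha_i\partial_i$. The
product $\mu_1(x,y)=\pi_1x\,\pi_2y$ is associative if and only if both
$\partial_i$ are division operators and $\pi_1\pi_2=\pi_2\pi_1$. In
particular, $\pi x\,\pi y$ is associative for every division operator.
The product $\mu_1$ is commutative if and only if $\pi_1=\pi_2$.
\end{Theorem}

\begin{proof}
Associativity is the identity
$$
\pi_1^2x\cdot\pi_1\pi_2y\cdot\pi_2z=\pi_1x\cdot\pi_2\pi_1y\cdot\pi_2^2z .
$$
Setting two of the variables equal to $1$, we see that it holds exactly
when it holds factor by factor, that is, when $\pi_1,\pi_2$ are
commuting projectors. An injective projector is the identity, whereas
$\pi_i\ne1$. So by Lemma~\ref{kernel}, $\pi_i$ is a projector exactly
when $\partial_i$ is a division operator. The last assertion follows
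from $\mu_1(x,1)=\pi_1x$ and $\mu_1(1,x)=\pi_2x$.
\end{proof}

Both remaining theorems come from the next lemma.

\begin{Lemma}\label{assoc}
Let $P,D$ be operators on $R$ and let $\alpha,\beta\in R$. Put
\begin{align*}
x\circ y&=Px\,Py+\beta\,Dx\,Dy,\\
E(x,y)&=D(x\circ y)-(Dx\,Py+Px\,Dy-\alpha\,Dx\,Dy).
\end{align*}
If $P(x\circ y)=x\circ y$ for all $x,y$, then
$$
(x\circ y)\circ z-x\circ(y\circ z)
=\beta\bigl(E(x,y)\,Dz-Dx\,E(y,z)\bigr).
$$
\end{Lemma}

\begin{proof}
The ring $A=R[t]/(t^2+\alpha t-\beta)$ is a free $R$-module with basis
$1,t$. Put $c(a+tb)=a$ and $Jx=Px+t\,Dx\in A$. By (\ref{mult}),
$$
x\circ y=c(Jx\,Jy),\qquad J(x\circ y)=Jx\,Jy+t\,E(x,y),\qquad
c(t\,Jx)=\beta\,Dx .
$$
Therefore
\begin{align*}
(x\circ y)\circ z&=c(Jx\,Jy\,Jz)+\beta\,E(x,y)\,Dz,\\
x\circ(y\circ z)&=c(Jx\,Jy\,Jz)+\beta\,Dx\,E(y,z).\qedhere
\end{align*}
\end{proof}

\begin{Theorem}\label{th2}
Let $\partial$ be a divided difference operator for $\alpha$, and let
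$\beta\in R$ be nonzero. The product
$\mu_2(x,y)=xy+\beta\,\partial x\,\partial y$ is associative if and
only if either
\begin{enumerate}
\item[{\rm (i)}] $\partial$ is a division operator and $\pi(\beta)=0$, or
\item[{\rm (ii)}] $\partial$ is not a division operator and
$W(x,z):=\partial^2x\,\partial z-\partial x\,\partial^2z$ vanishes for
all $x,z\in R$.
\end{enumerate}
Condition {\rm (ii)} holds whenever $\partial^2=\gamma\partial$ with
$\gamma\in R$. Since {\rm (ii)} does not involve $\beta$, it gives a
family of associative products with parameter $\beta$, which contains
the original product at $\beta=0$.
\end{Theorem}

\begin{proof}
Take $P=1$ and $D=\partial$ in Lemma~\ref{assoc}. By (\ref{def}),
$E(x,y)=\partial(\beta\,\partial x\,\partial y)$. With
$u=\beta\,\partial y$, the two forms of (\ref{leib}) give
\begin{align*}
E(x,y)&=\partial(\partial x\cdot u)
=\partial^2x\,\pi u+\partial x\,\partial u,\\
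E(y,z)&=\partial(u\cdot\partial z)
=\partial u\,\partial z+\pi u\,\partial^2z .
\end{align*}
The terms with $\partial u$ cancel in the associator, leaving
\begin{equation}\label{factor}
\begin{split}
(x\circ y)\circ z-x\circ(y\circ z)
&=\beta\,(\partial^2x\,\pi u\,\partial z-\partial x\,\pi u\,\partial^2z)\\
&=\beta\cdot\pi(\beta)\cdot\pi(\partial y)\cdot W(x,z).
\end{split}
\end{equation}
As $R$ is a domain, $\mu_2$ is associative if and only if
$\pi(\beta)=0$, or $\pi\partial=0$, or $W=0$.

For a division operator, (\ref{leib}) gives $\partial(\alpha^2)=\alpha$.
Then $\pi(\partial(\alpha))=1$ and $W(\alpha^2,\alpha)=1$, so only the
first alternative is possible. For any other $\partial$ the map $\pi$
is injective by Lemma~\ref{kernel}, so only the last is possible.

Finally, $\partial^2=\gamma\partial$ implies $W=0$, and we have just
seen that $W=0$ excludes division operators.
\end{proof}

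\begin{Theorem}\label{th3}
Suppose that operators $\Pi,\delta$ on $R$ and elements
$\alpha,\beta\in R$ satisfy
\begin{enumerate}
\item[{\rm (a)}] $\Pi^2=\Pi$ and $\delta\Pi=\delta$;
\item[{\rm (b)}] $\delta(\Pi x\,\Pi y)
=\delta x\,\Pi y+\Pi x\,\delta y-\alpha\,\delta x\,\delta y$;
\item[{\rm (c)}] $\Pi(\Pi x\,\Pi y)=\Pi x\,\Pi y+\beta\,\delta x\,\delta y$.
\end{enumerate}
Then the product $\mu_3(x,y)=\Pi(\Pi x\,\Pi y)$ is associative.
\end{Theorem}

\begin{proof}
Take $P=\Pi$ and $D=\delta$ in Lemma~\ref{assoc}. By (c),
$x\circ y=\mu_3(x,y)$. By (a), $\Pi(x\circ y)=x\circ y$ and
$\delta(x\circ y)=\delta(\Pi x\,\Pi y)$. So (b) says that $E=0$.
\end{proof}

\begin{Remark}
The conditions $\alpha_i\ne0$ in Theorem~\ref{th1} and $\beta\ne0$ in
Theorem~\ref{th2} are implicit in \cite{BBNY}, where the proofs use
them. They cannot be dropped. Take $R=\mathbb Z[s]$, $\partial=d/ds$
and $\alpha=\beta=0$. Then $\mu_1$ and $\mu_2$ are the usual product,
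although $\partial$ is not a division operator and $W(s^2,s)=2$.
\end{Remark}

This completes the proof of the three theorems. We add a more
transparent form of the criterion in Theorem~\ref{th2}. The argument is
an instance of Dedekind's independence of characters.

\begin{Corollary}\label{invol}
Let $\partial$ be a divided difference operator for $\alpha\ne0$, and
let $\beta\in R$. The product $\mu_2$ is associative if and only if
$\pi(\beta)=0$ or $\pi^2=1$.
\end{Corollary}

\begin{proof}
We may assume that $\beta\ne0$. For a division operator
$\pi(\alpha)=0$, so $\pi^2\ne1$ and the claim is Theorem~\ref{th2}.
Otherwise $\pi$ is injective, and we must show that $W=0$ is equivalent
to $\pi^2=1$. Subtract consecutive rows in the determinant below, using
$x-\pi x=\alpha\,\partial x$ and
$\pi x-\pi^2x=\pi(\alpha)(\partial x-\alpha\,\partial^2x)$. This gives
$$
\det\begin{pmatrix}1&x&z\\1&\pi x&\pi z\\1&\pi^2x&\pi^2z\end{pmatrix}
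=\alpha^2\pi(\alpha)\,W(x,z),\qquad \alpha^2\pi(\alpha)\ne0 .
$$
If $\pi^2=1$, two rows coincide, so $W=0$. Conversely, let $W=0$ and
put $z=x^2$. The Vandermonde determinant of $x,\pi x,\pi^2x$ vanishes,
so two of these elements are equal. Since $\pi$ is injective, each
possibility gives $\pi^2x=x$.
\end{proof}

\section{Products in cobordism theory}

The ring $U^*(X)$ is only graded commutative, and it may have zero
divisors. This does not affect our formulas. The rules (\ref{leib}),
the multiplicativity of $\pi$, Lemma~\ref{assoc} and the first equality
in (\ref{factor}) hold, with the same proofs, in any associative ring
in which $\alpha$ and $\beta$ are central. (The variable $t$ is then
taken to be central.) So they apply to $U^*(X)$ when
$\alpha,\beta\in\Lambda$.

We use one topological fact: \emph{a stable operation in complex
cobordism which vanishes on $\Lambda$ is zero}. See
\cite[Lemma VII.3.2]{Rud} or \cite[Section 1]{CP}.

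\begin{Corollary}\label{cob}
Let $n>0$, $\alpha\in\Lambda^{-2n}$ and $\beta\in\Lambda^{-4n}$. Let
$\partial$ be a stable operation of degree $2n$ which satisfies
{\rm (\ref{def})} in every $U^*(X)$. The product
$xy+\beta\,\partial x\,\partial y$ is associative for all finite $X$ if
and only if $\pi(\beta)=0$ or $\partial^2=0$.
\end{Corollary}

\begin{proof}
Either condition makes the first line of (\ref{factor}) vanish, since
there $\pi u=\pi(\beta)\pi(\partial y)$.

Conversely, suppose that the product is associative, that
$\pi(\beta)\ne0$, and that $\partial\ne0$. Then $\partial$ is nonzero
on $\Lambda$. Being a polynomial ring over $\mathbb Z$, the ring
$\Lambda$ satisfies (\ref{sep}), so Theorem~\ref{th2} gives $W=0$ on
$\Lambda$. The operation $\partial$ raises degrees, and $\Lambda$ lies
in nonpositive degrees. Hence some $z\in\Lambda$ has $\partial z\ne0$
and $\partial^2z=0$. Now $0=W(x,z)=\partial^2x\,\partial z$ for all
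$x\in\Lambda$. Thus $\partial^2$ vanishes on $\Lambda$, and therefore
$\partial^2=0$.
\end{proof}

\noindent
{\bf Example.} Section 3 of \cite{BBNY} obtains associative products of
the form $\mu_2$ from two sources: division operators with
$\pi(\beta)=0$, and operators with $\partial^2=0$, such as the one
associated with $\alpha=-[\mathbb CP^1]$. By Theorem~\ref{th2} and
Corollary~\ref{cob}, these two sources give all nontrivial associative
products of this form, with the degrees as in Corollary~\ref{cob}.

\end{document}
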